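\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,nicefrac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jd}{\langle\,\cdot\,\rangle}

\begin{document}

\title[Lipschitz transport between $\nicefrac{1}{d}$-concave densities]
{A short proof of the Lipschitz bound for transport maps between
$\nicefrac{1}{d}$-concave densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlier, Figalli, and Santambrogio showed that the monotone transport map
between two densities $V^{-d}$ and $W^{-d}$ on $\R^d$ is globally Lipschitz
when $W$ is convex and $V$, $W$ obey suitable power-like bounds. We give a
short proof of their theorem, with an explicit constant and one assumption
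fewer. It applies an elementary comparison principle twice: the potential is
compared first with a paraboloid, and then with the average of two of its
translates. The Monge-Amp\`ere equation is used only almost everywhere, and the
proof needs no regularity theory and no approximation of the densities.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $g$ be positive probability densities on $\R^d$. A map $T$
transports $f$ to $g$ if
\[
\int_{T^{-1}(E)}f(x)\,dx=\int_E g(y)\,dy
\qquad\text{for all Borel sets }E\subset\R^d .
\]
By the theorems of Brenier \cite{Brenier} and McCann \cite{McCann95}, exactly
one such map, up to null sets, has the form $T=\nabla\varphi$ with $\varphi$
convex. It is called the monotone transport, and it is optimal for the
quadratic cost when the second moments are finite. Since $f>0$, the potential
$\varphi$ is finite on all of $\R^d$. Caffarelli's contraction theorem
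\cite{Caffarelli} says that $T$ is $\sqrt{\Lambda/\lambda}$-Lipschitz if
$-D^2\log f\le\Lambda\,\id$ and $-D^2\log g\ge\lambda\,\id$ with $\lambda>0$.

Carlier, Figalli, and Santambrogio \cite{CFS} found a counterpart of this
result for heavy-tailed densities
\[
f=V^{-d},\qquad g=W^{-d}.
\]
As in their work, $V$ and $W$ will be $C^{1,1}_{\rm loc}$ functions with
positive infimum, and we write $\jb{x}:=\sqrt{1+|x|^2}$. The purpose of this
paper is to give a simpler proof of their theorem. The first step is a linear
bound on $T$.

\begin{thm}\label{growth}
Suppose that $V\le a\jd^p$ and $W\ge b\jd^p$ for some $p>1$ and $a,b>0$. Then
\begin{equation}\label{linear}
|T(x)|\le L(1+2|x|),\qquad\text{where } L:=(2^pa/b)^{\frac1{p-1}} .
\end{equation}
This holds at every $x\in\R^d$, with $T(x)$ any subgradient of $\varphi$ at $x$.
\end{thm}

This contains \cite[Theorem 1.1]{CFS}, whose assumptions include that $V^{1/p}$
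is Lipschitz and that $\liminf_{|y|\to\infty}W(y)/|y|^p>0$. The main result is
the following.

\begin{thm}\label{main}
Let $p\ge q>1$, $\lambda>0$, $\Lambda\ge0$, and $N>0$. Suppose that
\begin{equation}\label{hyp2}
D^2W\ge\lambda\jd^{p-2}\,\id,\qquad D^2V\le\Lambda\jd^{q-2}\,\id
\qquad\text{a.e. in }\R^d,
\end{equation}
and
\begin{equation}\label{hyp1}
|\nabla W|\le N\jd^{p-1},\qquad|\nabla V|\le N\jd^{q-1},\qquad\jd^q\le NV .
\end{equation}
Then $T$ is $K$-Lipschitz, where the constant $K$, given in \eqref{K}, depends
only on $p$, $\lambda$, $\Lambda$, $N$, $V(0)$, $W(0)$, and $\inf W$.
\end{thm}

This is \cite[Theorem 1.2]{CFS} without its assumption that
$\jd^{q-1}/(1+|\nabla V|)$ be bounded. The argument also covers the more general
setting of \cite[Theorem 3.2]{CFS}; see Remark \ref{general}.

The proof in \cite{CFS} computes at maximum points, and much of it serves to
justify these computations. The target is truncated to a ball, and regularity
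theory \cite{CF} is invoked in order to differentiate the Monge-Amp\`ere
equation. A first maximum principle gives the linear bound. The behavior at
infinity of the truncated map \cite{CFJ} then shows that the second differences
of $\varphi$ attain their maxima. Two separate computations are needed,
according to whether or not the maximizers escape to infinity as the increment
tends to zero, and the approximations are finally removed by stability.

Later, Fathi \cite{Fathi} gave an elementary proof of the linear bound, with a
different constant, under the assumptions of Theorem \ref{growth}. Ammari and
Figalli \cite{AF} used his method to get dimension-free Lipschitz bounds when $V$
and $W$ grow quadratically; their second-order step keeps the scheme of
\cite{CFS}. Ruan \cite{Ruan} proved a contraction criterion in terms of
convexity properties of the ratios $f/g(\,\cdot-z)$, and deduced sharp estimates
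when the bounds on $D^2V$ and $D^2W$ are constant matrices. That proof goes
through Wasserstein projections in the convex order, martingale couplings, and a
localization to handle infinite second moments.

Here we fix one increment $h$ and never maximize the second difference. We show
that $\frac12(\varphi(\,\cdot+h)+\varphi(\,\cdot-h))$ is a strict subsolution of
the Monge-Amp\`ere equation at \emph{almost every} point where it exceeds
$\varphi$ by a large multiple of $|h|^2$. If there were such points, one could
build a convex function whose gradient covers more than the total mass of $g$,
which is impossible. The same mass count, applied to a paraboloid, gives Theorem
\ref{growth}. Thus the equation is never differentiated, and the truncation, the
regularity theory, the analysis at infinity, and the stability argument all
disappear.

Several ingredients are borrowed. Second differences were used by Caffarelli
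\cite{Caffarelli}, and integral arguments that avoid maximum points in the
log-concave case can be found in \cite{Kolesnikov}. The plan of proving linear
growth first, the use of the concavity of $\det^{\nicefrac1d}$, and the algebra
in Lemma \ref{ratio} come from \cite{CFS}; that lemma is also close in spirit to
the criterion of \cite{Ruan}. Lemma \ref{comparison} is a whole-space form of
Alexandrov's comparison principle (see \cite{Figalli}, and \cite{LS} for
transport potentials). Its proof by total mass is standard in pluripotential
theory \cite{GZ}, where comparing a solution with an average of shifted copies
of itself is also a classical device \cite{BT}. The contribution of this paper
is to combine these ideas into a direct proof.

Section \ref{sec-point} contains the comparison principle and the proof of
Theorem \ref{growth}. In Section \ref{sec-lip} we prove a Lipschitz estimate
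under general assumptions and deduce Theorem \ref{main} from it.

\section{A pointwise bound on $T$}\label{sec-point}

\subsection{A comparison principle}
By Alexandrov's theorem, a convex function $u:\R^d\to\R$ has a second-order
Taylor expansion at almost every point. At such points we set
\[
\M u:=g(\nabla u)\det D^2u=\frac{\det D^2u}{W(\nabla u)^d}.
\]
We use two classical facts on monotone changes of variables
\cite[Section 4]{McCann97}, valid for arbitrary probability densities. The first
is that
\begin{equation}\label{mass}
\int_{\R^d}\M u\le\int_{\R^d}g\qquad\text{for every convex }u:\R^d\to\R .
\end{equation}
(This is the area formula, since $\nabla u$ is injective on the set where $D^2u$
exists and is invertible.) The second is that $\M\varphi=f$ a.e. on $\{f>0\}$,
which here reads
\begin{equation}\label{MA}
(\det D^2\varphi)^{\nicefrac1d}=\frac{W(\nabla\varphi)}{V}
\qquad\text{a.e. in }\R^d .
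\end{equation}

\begin{lem}\label{comparison}
Let $u,v:\R^d\to\R$ be convex, with $\int\M v=\int g$. If $\M u>\M v$ a.e. on
$\{u>v\}$, then $u\le v$ on $\R^d$.
\end{lem}

\begin{proof}
Let $w:=\max\{u,v\}$. On the open set $\{u>v\}$ we have $\M w=\M u>\M v$ a.e.
Every other point is a minimum point of $w-v$, so at almost all of them
$\nabla w=\nabla v$ and $D^2w\ge D^2v\ge0$, whence $\M w\ge\M v$. If $\{u>v\}$
were nonempty, we would get $\int\M w>\int\M v=\int g$, contradicting
\eqref{mass}.
\end{proof}

\subsection{Proof of Theorem \ref{growth}}
Let $x_0$ maximize $\psi(x):=\varphi(x)-\frac L2|x|^2$ on the closed unit ball,
and set $v(x):=\frac L2|x|^2+\psi(x_0)$. Then $\M v(x)=L^dg(Lx)$, so
$\int\M v=\int g$. If $\varphi(x)>v(x)$, then $|x|>1$, and therefore
\[
W(Lx)\ge bL^p|x|^p=aL(2|x|)^p>aL\jb{x}^p\ge LV(x).
\]
Hence $\M\varphi=f>\M v$ a.e. on $\{\varphi>v\}$, and Lemma \ref{comparison}
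gives $\varphi\le v$. In other words, $x_0$ maximizes $\psi$ on all of $\R^d$.

Since $v$ touches $\varphi$ from above at $x_0$, the convex function $\varphi$ is
differentiable there, with gradient $Lx_0$. Given $x$, write $T(x)=Lz$. The
subgradient inequalities at $x$ and at $x_0$ give
$\varphi(z)-\varphi(x_0)\ge Lz\cdot(z-x)+Lx_0\cdot(x-x_0)$, so that
\[
0\ge\psi(z)-\psi(x_0)\ge\frac L2\bigl(|z-x|^2-|x-x_0|^2\bigr).
\]
Thus $|z|\le|x|+|x-x_0|\le1+2|x|$, which is \eqref{linear}. \qed

\section{Estimating the Lipschitz constant of $T$}\label{sec-lip}

\subsection{A computation in one variable}
We work under the following assumptions: there are constants $A,B,\gamma>0$ and
$\Gamma\ge0$, and a continuous function $\omega\ge1/(B\jd)$, such that a.e.
\begin{equation}\label{H}
\frac{|\nabla V|}{V}\le\frac{A}{\jd},\qquad
\frac{D^2V}{V}\le\frac{\Gamma A^2}{\jd^2}\,\id,\qquad
\frac{|\nabla W|}{W}\le\omega,\qquad
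\frac{D^2W}{W}\ge\gamma\omega^2\,\id .
\end{equation}
For Theorem \ref{main}, the choice $\omega=1/(B\jd)$ will be enough. These
bounds, like \eqref{hyp2}, can be used along every line.\footnote{If
$F\in C^{1,1}_{\rm loc}$ and $D^2F\le G\,\id$ a.e. with $G$ continuous, then
$(\nabla F(x+t_2h)-\nabla F(x+t_1h))\cdot h\le|h|^2\int_{t_1}^{t_2}G(x+th)\,dt$
for all $x,h$ and $t_1<t_2$. Indeed, this holds for the mollifications of $F$ and
$G$, and passes to the limit.} We denote by
\[
\kappa:=\frac{1+\sqrt{1+\gamma\Gamma}}{\gamma}
\]
the largest root of $\gamma s^2-2s-\Gamma=0$.

\begin{lem}\label{ratio}
Assume \eqref{H}. Let $x_t=x+th$ and $y_t=y+tk$, with $h\ne0$, satisfy
\begin{equation}\label{fast}
\frac{|k|}{\jb{y_t}}>\kappa AB\,\frac{|h|}{\jb{x_t}}\qquad\forall\,t\in[-1,1].
\end{equation}
Then $\rho(t):=W(y_t)/V(x_t)$ is strictly convex on $[-1,1]$.
\end{lem}

\begin{proof}
The functions $\xi(t):=V(x_t)$, $\eta(t):=W(y_t)$, and $\rho=\eta/\xi$ are
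positive and $C^{1,1}$. Set $r:=A|h|/\jb{x_t}$ and $s:=\omega(y_t)|k|$, so that
$s>\kappa r$ by \eqref{fast}. By \eqref{H}, for a.e. $t$,
\[
\frac{\rho''}{\rho}
=\frac{\eta''}{\eta}-2\,\frac{\eta'}{\eta}\,\frac{\xi'}{\xi}
-\frac{\xi''}{\xi}+2\Bigl(\frac{\xi'}{\xi}\Bigr)^2
\ge\gamma s^2-2sr-\Gamma r^2>0 .\qedhere
\]
\end{proof}

\subsection{Using averages of translates}
We can now pass from linear growth to a Lipschitz bound.

\begin{thm}\label{lip}
Assume \eqref{H}, and that $\jb{T(x)}\le C\jb{x}$ for a.e. $x$. Then $T$ is
Lipschitz with constant $2\kappa ABC$.
\end{thm}

\begin{proof}
Fix $h\ne0$, and set
\begin{equation}\label{defu}
K_h:=\kappa ABC(1+2|h|),\qquad
u(x):=\frac{\varphi(x+h)+\varphi(x-h)}2-K_h|h|^2 .
\end{equation}
The function $u$ is convex, and we claim that $\M u>f$ a.e. on $\{u>\varphi\}$.

Let $u(x)>\varphi(x)$. Discarding a null set, we may assume that at both points
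$x\pm h$ the function $\varphi$ has a second-order expansion, and that \eqref{MA}
and the growth bound hold. Define $y$ and $k$ by
\[
T(x\pm h)=y\pm k,
\]
so that $y=\nabla u(x)$, and let $x_t$, $y_t$, $\rho$ be as in Lemma \ref{ratio}.
By convexity, $\varphi(x\pm h)-\varphi(x)\le\pm T(x\pm h)\cdot h$. Averaging these
two inequalities and using $u(x)>\varphi(x)$, we find $K_h|h|^2<k\cdot h$, hence
\begin{equation}\label{klarge}
|k|>K_h|h| .
\end{equation}
Also, since $\jd$ is convex, $1$-Lipschitz, and at least $1$, for $|t|\le1$ we have
\[
\jb{y_t}\le\max_\pm\jb{T(x\pm h)}\le C\max_\pm\jb{x\pm h}\le C(1+2|h|)\jb{x_t}.
\]
Together with \eqref{klarge}, this gives \eqref{fast}, so $\rho$ is strictly
convex. By the concavity of $\det^{\nicefrac1d}$ on positive semidefinite matrices
and by \eqref{MA} at $x\pm h$,
\[
(\det D^2u(x))^{\nicefrac1d}\ge\frac{\rho(1)+\rho(-1)}2>\rho(0)
=\frac{W(\nabla u(x))}{V(x)} .
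\]
This proves the claim.

Since $\M\varphi=f$ a.e., Lemma \ref{comparison} with $v=\varphi$ yields
$u\le\varphi$, that is,
\[
\varphi(x+h)+\varphi(x-h)-2\varphi(x)\le2K_h|h|^2\qquad\forall\,x,h\in\R^d .
\]
Dividing by $|h|^2$ and letting $h\to0$ along each direction, we get
$0\le D^2\varphi\le2\kappa ABC\,\id$ in the sense of distributions. Hence
$\varphi\in C^{1,1}$, with the stated Lipschitz constant for $\nabla\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to compare $V$ and $W$ with powers. Integrating the gradient bounds in
\eqref{hyp1} and using $q\le p$, we get
\[
V\le a\jd^p,\qquad W\le a\jd^p,\qquad\text{with } a:=N+\max\{V(0),W(0)\}.
\]
For $s\in[0,1]$ we have $s\jb{y}\le\jb{sy}\le\jb{y}$, and so
$\jb{sy}^{p-2}\ge s^{p-1}\jb{y}^{p-2}$. Taylor's formula and \eqref{hyp2} then
give, for $\jb{y}\ge2$,
\[
W(y)\ge-N|y|+\lambda|y|^2\jb{y}^{p-2}\int_0^1(1-s)s^{p-1}\,ds
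\ge2c\jb{y}^p-N\jb{y},
\]
where $c:=\frac{\lambda}{4p(p+1)}$. The right-hand side is at least $c\jb{y}^p$ when
$\jb{y}\ge R:=\max\{2,(N/c)^{1/(p-1)}\}$. Therefore, on all of $\R^d$,
\[
W\ge b\jd^p,\qquad\text{with } b:=\min\{c,R^{-p}\inf W\}.
\]

Theorem \ref{growth} now applies and gives $\jb{T(x)}\le(1+3L)\jb{x}$. Moreover,
dividing the derivative bounds in \eqref{hyp2} and \eqref{hyp1} by $V$ or by $W$,
we see that \eqref{H} holds with
\[
A=N^2,\qquad\Gamma=\frac{\Lambda}{N^3},\qquad B=\frac bN,\qquad
\omega=\frac1{B\jd},\qquad\gamma=\frac{\lambda B^2}{a}.
\]
By Theorem \ref{lip}, $T$ is Lipschitz with constant
\begin{equation}\label{K}
K=\frac{2aN^3}{\lambda b}
\Biggl(1+\sqrt{1+\frac{\lambda\Lambda b^2}{aN^5}}\Biggr)
\Biggl(1+3\Bigl(\frac{2^pa}{b}\Bigr)^{\frac1{p-1}}\Biggr).
\end{equation}
This completes the proof. \qed

\medskip

The two remarks below are not needed for Theorem \ref{main}.

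\begin{rem}\label{factor}
The factor $2$ in Theorem \ref{lip} can be removed by the bootstrap from the
erratum to \cite{Caffarelli}. Let $K_0:=\kappa ABC$ and
$M:=\mathrm{Lip}\,T<\infty$. Suppose that $M>K_0$, and take $h$ so small that
$K_h<M$. At a point $x$ where \eqref{klarge} fails, the monotonicity of $T$ and
the definition of $M$ give
\[
\tfrac12\bigl(T(x+th)-T(x-th)\bigr)\cdot h\le\min\{K_h,Mt\}\,|h|^2
\qquad\forall\,t\in[0,1].
\]
Integrating in $t$, we obtain
\[
\frac{\varphi(x+h)+\varphi(x-h)}2-\varphi(x)\le\Bigl(K_h-\frac{K_h^2}{2M}\Bigr)|h|^2 .
\]
So \eqref{klarge} still holds on $\{u>\varphi\}$ if the term $K_h|h|^2$ in
\eqref{defu} is replaced by this right-hand side. The rest of the proof is
unchanged and gives $M\le2K_0-K_0^2/M$, that is $(M-K_0)^2\le0$, a contradiction.
\end{rem}

\begin{rem}\label{general}
In \cite[Theorem 3.2]{CFS} one assumes the hypotheses of \cite[Theorem 1.1]{CFS},
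the bounds
\[
\frac{1+|\nabla V|^2}{V^2}\le\frac{A^2}{\jd^2},\qquad
\frac{W^2}{1+|\nabla W|^2}\le B^2\jd^2,
\]
\[
D^2V\le\Gamma\,\frac{1+|\nabla V|^2}{V}\,\id,\qquad
D^2W\ge\gamma\,\frac{1+|\nabla W|^2}{W}\,\id,
\]
and four further inequalities on incremental ratios at infinity. The displayed
bounds imply \eqref{H} with $\omega=\sqrt{1+|\nabla W|^2}/W$. Hence, by Theorems
\ref{growth} and \ref{lip} and Remark \ref{factor}, the four further inequalities
can be dropped, and
\[
\mathrm{Lip}\,T\le\kappa ABC\le
\sqrt{\frac{2\Gamma}{\gamma}+\frac4{\gamma^2}}\;ABC,
\qquad C:=\sup_x\frac{\jb{T(x)}}{\jb{x}}<\infty .
\]
The factor in front of $C$ on the right is the one obtained in \cite{CFS}, where
the growth constant of $T$ is normalized differently.
\end{rem}

\end{document}
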